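\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\gl}{gl}
\DeclareMathOperator{\symp}{sp}

\begin{document}

\title[Bilateral Bailey lattices of types $C_n$ and $A_n$]{Bilateral Bailey Lattices of Types $C_n$ and $A_n$\\ for All Dominant Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dousse, Jouhet and Konan proved a bilateral Bailey lattice and asked for its $A_n$ and $C_n$ extensions of Milne type. We give both. The $C_n$ lattice carries a determinant of order $r$ along $r$ steps of the Milne--Lilly chain, and it produces the symplectic character of every dominant weight of level $r$. In type $A_n$, a determinant of Giambelli type does the same for Schur functions. We deduce an $m$-version of the Andrews--Gordon identities in every rank, and a multilateral series for the character of every standard $C_n^{(1)}$-module. We also classify the $C_n$ lattices of finite width that act on $\beta$ by multiplication.
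\end{abstract}

\maketitle

\section{Introduction and statement of results}

Bailey's lemma turns one $q$-series identity into infinitely many. Let $0<|q|<1$, and write $(a)_\infty=(a;q)_\infty=\prod_{k\ge0}(1-aq^k)$, $(a)_k=(a)_\infty/(aq^k)_\infty$ for $k\in\Z$, and $(a,b)_k=(a)_k(b)_k$. Two sequences form a bilateral Bailey pair relative to $a$, in the sense of \cite{BMS}, when
\begin{equation}\label{pair1}
\beta_N=\sum_{J\le N}\frac{\alpha_J}{(q)_{N-J}(aq)_{N+J}}\qquad(N\in\Z).
\end{equation}
The parameter $a$ is constant along Andrews' Bailey chain \cite{An}. The full set of Andrews--Gordon identities is obtained from the Bailey lattice of Agarwal, Andrews and Bressoud \cite{AAB}, which passes from $a$ to $a/q$. Dousse, Jouhet and Konan \cite[Theorems 1.8 and 1.11]{DJK} made the lattice bilateral, using two short lemmas whose unilateral forms are due to McLaughlin \cite{McL}. They deduced that for $0\le i\le r$
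\begin{equation}\label{rank1}
\sum_{s_1\ge\dots\ge s_r}\frac{a^{s_1+\dots+s_r}q^{s_1^2+\dots+s_r^2-s_1-\dots-s_i}}{(q)_{s_1-s_2}\cdots(q)_{s_{r-1}-s_r}}\beta_{s_r}
=\frac1{(aq)_\infty}\sum_{J\in\Z}a^{rJ}q^{rJ^2-iJ}\frac{1-(aq^{2J})^{i+1}}{1-aq^{2J}}\alpha_J,
\end{equation}
and from this an $m$-version of the Andrews--Gordon identities. They then asked whether their results extend to the $A_n$ and $C_n$ Bailey pairs of Milne and Lilly \cite{ML92,ML95}.

The later papers \cite{DJJ,JSX,LS} develop the methods of \cite{DJK} in rank one. In higher rank, Zhang and Wu \cite{ZW} gave a unilateral $U(n+1)$ lattice, and Bartlett and Warnaar \cite{BW} used the $C_n$ chain to expand the $C_n^{(1)}$ characters of highest weight $r\Lambda_0$. Coskun's $BC_n$ lemmas \cite{Co1,Co2} and Warnaar's $A_2$ Bailey tree \cite{Wa} concern other notions of Bailey pair.

The quotient on the right of \eqref{rank1} is, up to a monomial, a character of $\mathrm{SL}_2$, and the range $0\le i\le r$ lists the dominant weights of level $r$. A full analogue in rank $n$ should therefore reach \emph{every} dominant weight of level $r$. We construct such lattices.

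For $N,J\in\Z^n$, let $|N|=\sum_i N_i$, let $J\le N$ be the componentwise order, and put $\one=(1,\dots,1)$. For $x=(x_1,\dots,x_n)$, put $xq^N=(x_iq^{N_i})_i$, $x'=xq^{-1/2}$ and $X=x_1\cdots x_n$. Indices $i,j$ run from $1$ to $n$ unless stated otherwise. Define
\begin{gather*}
\mu(N)=\prod_{i,j}(qx_i/x_j)_{N_i-N_j},\qquad E(N,M)=\frac{\mu(M)}{\prod_{i,j}(qx_i/x_j)_{N_i-M_j}},\\
K_x(N,J)=\frac{\prod_{i<j}(qx_ix_j)_{N_i+N_j}}{\prod_{i,j}(qx_i/x_j)_{N_i-J_j}(qx_ix_j)_{N_i+J_j}}.
\end{gather*}
Note that $K_x(N,J)=0$ unless $J\le N$. We call $(\alpha,\beta)$ a \emph{bilateral $C_n$ Bailey pair relative to $x$} if
\[
\beta_N=\sum_{J\le N}K_x(N,J)\alpha_J\qquad(N\in\Z^n).
\]
For $n=1$ this is \eqref{pair1} with $a=x_1^2$. For sequences supported on $\Z_{\ge0}^n$ it is the definition of Milne and Lilly, with both sequences rescaled. We need their lemma relative to $x'$. See \cite[Section 4]{BW} for its statement with a misprint corrected.

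\begin{Theorem}[Milne--Lilly]\label{thm:ML}
Let
\[
B(N,M)=(bc)_{|N|-|M|}(bc)^{|M|}E(N,M)\prod_i\frac{(x_i/b,x_i/c)_{M_i}}{(bx_i,cx_i)_{N_i}},\qquad g(J)=B(J,J).
\]
Then $\sum_{J\le M\le N}B(N,M)K_{x'}(M,J)=g(J)K_{x'}(N,J)$ for all $N,J\in\Z^n$.
\end{Theorem}

The original statement has $J\ge0$, but the general case is the case $J=0$ with $x$ replaced by $xq^J$.

Two conventions are in force. Parameters are generic unless we specialise them. A statement about an arbitrary pair is asserted whenever both of its sides, written out as multiple series linear in the $\alpha_J$, converge absolutely. It is thus enough to prove it for $\alpha$ supported at one point. In the applications, Theorems \ref{thm:mag} and \ref{thm:char}, convergence is proved.

For a function $f$ of $n$ variables, define the operator $\LL_f$ by
\[
(\LL_f\alpha)_J=\prod_{i\le j}(1-x_ix_j)\sum_{\delta\in\{0,1\}^n}\frac{f(\zeta)\,\alpha_{J-\delta}}{\prod_{i\le j}(1-\zeta_i\zeta_j)},\qquad
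\zeta_i=\begin{cases}x_iq^{J_i}&\text{if }\delta_i=0,\\ q^{1-J_i}/x_i&\text{if }\delta_i=1.\end{cases}
\]
Given a chain $s^{(1)}\ge\dots\ge s^{(r)}$ in $\Z^n$, we always write $y^{(t)}=xq^{s^{(t)}}$. Here is our main result.

\begin{Theorem}[bilateral $C_n$ Bailey lattice]\label{thm:main}
Let $r\ge1$, let $b_t,c_t,v_t$ $(1\le t\le r)$ be parameters, and put $c_{r+1}=0$. Write $B_t,g_t$ for $B,g$ with $(b,c)=(b_t,c_t)$, and set
\begin{gather*}
f(\zeta)=\prod_j\frac{\prod_{t=1}^r(1-v_t\zeta_j)}{\prod_{t=2}^r(1-c_t\zeta_j)},\qquad
P_t(v)=\prod_i\bigl(1-vy^{(t)}_i\bigr)\prod_{k=t+1}^r(1-vb_k),\\
W=\frac1{\prod_{t<u}(v_u-v_t)}\det_{1\le t,u\le r}\Biggl(\frac{P_t(v_u)}{P_t(c_{t+1})}\prod_{k=2}^t(v_u-c_k)\Biggr).
\end{gather*}
If $(\alpha,\beta)$ is a bilateral $C_n$ Bailey pair relative to $x$, then
\[
\alpha'_J=g_1(J)\cdots g_r(J)\,(\LL_f\alpha)_J,\qquad
\beta'_N=\sum_{N=s^{(0)}\ge s^{(1)}\ge\dots\ge s^{(r)}}W\,\beta_{s^{(r)}}\prod_{t=1}^rB_t\bigl(s^{(t-1)},s^{(t)}\bigr)
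\]
form a bilateral $C_n$ Bailey pair relative to $xq^{-1/2}$.
\end{Theorem}

For $n=r=1$, the coefficients of $v_1^0$ and $v_1^1$ are the two lattices \cite[Theorems 1.8 and 1.11]{DJK}. Following the plan of that paper, we first separate the change of $x$ from the Bailey lemma.

\begin{Lemma}[key lemma]\label{lem:key}
Let $f(\zeta)=\prod_j(1-v\zeta_j)$. If $(\alpha,\beta)$ is a bilateral $C_n$ Bailey pair relative to $x$, then $\LL_f\alpha$ and $f(xq^N)\beta_N$ form one relative to $x'$.
\end{Lemma}

We prove this now, since the proof sets up notation used throughout. The summation \eqref{rains} in it is known: it is a limit of the identity behind the difference operators of Rains \cite{Ra}.

\begin{proof}
Let $\alpha$ be the indicator of a point $J$, and put $z=xq^J$ and $y=xq^N$. We have
\begin{equation}\label{KK}
K_x(N,J)=\frac{\KK(y,z)}{\KK(x,x)},\qquad \KK(y,z)=\frac{\prod_{i,j}(qy_i/z_j,qy_iz_j)_\infty}{\prod_{i<j}(qy_iy_j)_\infty}.
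\end{equation}
For $\delta\in\{0,1\}^n$, put $\varepsilon_j=1-2\delta_j$ and $\zeta_j=z_j^{\varepsilon_j}$. Then \eqref{KK} gives
\[
K_{x'}(N,J+\delta)=\frac{K_x(N,J)\prod_{i,j}(1-y_i\zeta_j)}{\prod_{i\le j}(1-x_ix_j)\prod_{i<j}(1-y_iy_j)}.
\]
So for any function $F$, the sequence paired with $\LL_F\alpha$ relative to $x'$ is
\begin{equation}\label{bracket}
\br{F}_N:=\frac{K_x(N,J)}{\prod_{i<j}(1-y_iy_j)}\sum_{\varepsilon\in\{\pm1\}^n}\frac{F(\zeta)\prod_{i,j}(1-y_i\zeta_j)}{\prod_{i\le j}(1-\zeta_i\zeta_j)}.
\end{equation}
Let $\rho_i=n+1-i$, and denote Schur polynomials by $\gl_\lambda$. Weyl's denominator formula reads
\begin{equation}\label{weyl}
A(z):=\det\bigl(z_j^{-\rho_i}-z_j^{\rho_i}\bigr)=\det\bigl(z_j^{-\rho_i}\bigr)\prod_{i\le j}(1-z_iz_j).
\end{equation}
Since $A(\zeta)=\varepsilon_1\cdots\varepsilon_nA(z)$, it follows that for any function $\varphi$
\begin{equation}\label{detform}
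\sum_\varepsilon\frac{\gl_\lambda(1/\zeta)\prod_j\varphi(\zeta_j)}{\prod_{i\le j}(1-\zeta_i\zeta_j)}
=\frac{\det\bigl(z_j^{-\lambda_i-\rho_i}\varphi(z_j)-z_j^{\lambda_i+\rho_i}\varphi(1/z_j)\bigr)}{A(z)}.
\end{equation}
Take $\lambda=\varnothing$ and $\varphi(\xi)=(1-v\xi)\prod_i(1-y_i\xi)$. As $\deg\varphi\le n+1$, every row of the determinant is a combination of the rows defining $A(z)$, with coefficients free of $z$. Hence \eqref{detform} does not depend on $z$. At $z=y$ only $\varepsilon=\one$ contributes, so
\begin{equation}\label{rains}
\sum_\varepsilon\frac{f(\zeta)\prod_{i,j}(1-y_i\zeta_j)}{\prod_{i\le j}(1-\zeta_i\zeta_j)}=f(y)\prod_{i<j}(1-y_iy_j).
\end{equation}
This says that $\br{f}_N=f(y)K_x(N,J)$, as required.
\end{proof}

One use of Lemma \ref{lem:key} inside the Bailey chain reaches only the partitions $\lambda$ with $\lambda_1-\lambda_n\le1$. This is no restriction when $n=1$. For $n\ge2$, the determinant $W$ supplies the missing weights.

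To state this, let $\symp_\lambda(z)=\det\bigl(z_j^{-\lambda_i-\rho_i}-z_j^{\lambda_i+\rho_i}\bigr)/A(z)$ be the symplectic character, $\lambda'$ the conjugate of $\lambda$, and $e_k$ the elementary symmetric polynomial. Put
\begin{gather*}
G(J)=\prod_ix_i^{2J_i}q^{J_i^2},\qquad \Omega(s)=\mu\bigl(s^{(1)}\bigr)\prod_{t=2}^rE\bigl(s^{(t-1)},s^{(t)}\bigr),\\
W_\lambda(s)=\det_{1\le t,u\le r}\Bigl(e_{\lambda'_u-u+t}\bigl(1/y^{(t)}_1,\dots,1/y^{(t)}_n\bigr)\Bigr).
\end{gather*}
In the next three theorems, $r\ge1$ and $\lambda$ is any partition with at most $n$ parts and $\lambda_1\le r$.

\begin{Theorem}[all dominant weights]\label{thm:weights}
Every bilateral $C_n$ Bailey pair relative to $x$ satisfies
\[
\sum_{s^{(1)}\ge\dots\ge s^{(r)}}\Omega(s)W_\lambda(s)\,\beta_{s^{(r)}}\prod_{t=1}^rG\bigl(s^{(t)}\bigr)
=\frac1{\prod_{i\le j}(qx_ix_j)_\infty}\sum_{J\in\Z^n}G(J)^r\symp_\lambda(xq^J)\,\alpha_J.
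\]
\end{Theorem}

For $n=1$ and $\lambda=(i)$ we have $W_\lambda=1/(y^{(1)}\cdots y^{(i)})$, and we recover \eqref{rank1}.

For our first application, write $\symp_\lambda=\sum_\nu\kappa_{\lambda\nu}\gl_\nu$, a finite sum over weakly decreasing $\nu\in\Z^n$. The $\kappa_{\lambda\nu}\in\Z_{\ge0}$ are the branching multiplicities for $\mathrm{GL}_n\subset\mathrm{Sp}_{2n}$.

\begin{Theorem}[$m$-version of the Andrews--Gordon identities in rank $n$]\label{thm:mag}
Let $m\ge0$ be an integer. Take $q=p^n$ and $x_i=p^{\,i+(m-n-1)/2}$, and put $Q=p^{2r+n}$ and $\theta(u)=(u;Q)_\infty(Q/u;Q)_\infty$. Then
\begin{multline*}
\sum_{-m/2\le k\le0}(-1)^kq^{\binom k2}\frac{(q)_{m+k}}{(q)_{-k}}
\sum_{\substack{s^{(1)}\ge\dots\ge s^{(r)}\\ |s^{(r)}|=k}}
\frac{\Omega(s)W_\lambda(s)\prod_{t=1}^rG(s^{(t)})}{\prod_{i\le j}(qx_ix_j)_{s^{(r)}_i+s^{(r)}_j}}\\
=\frac{(Q;Q)_\infty^n}{\prod_{i\le j}(qx_ix_j)_\infty}\sum_\nu\kappa_{\lambda\nu}\,x^\nu\,\theta\bigl(p^{(m+1)r+|\nu|}\bigr)\prod_{i<j}\frac{\theta(p^{\nu_i-\nu_j+j-i})}{1-p^{j-i}}.
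\end{multline*}
\end{Theorem}

For $n=1$ and $\lambda=(i)$, the index $\nu$ runs over $-i,2-i,\dots,i$, and this is \cite[Theorem 1.20]{DJK}.

For the second application, let $\Lambda=(r-\lambda_1)\Lambda_0+\sum_i(\lambda_i-\lambda_{i+1})\Lambda_i$. This is an arbitrary dominant weight of level $r$ for $C_n^{(1)}$. In the variables of \cite[Lemma 2.1]{BW}, the Weyl--Kac formula is
\begin{equation}\label{WK}
e^{-\Lambda}\operatorname{ch}V(\Lambda)=x^\lambda\,\frac{\sum_{J\in\Z^n}A(xq^J)G(J)^{n+1+r}\symp_\lambda(xq^J)}{\sum_{J\in\Z^n}A(xq^J)G(J)^{n+1}}.
\end{equation}

\begin{Theorem}[characters of standard modules]\label{thm:char}
With the sum taken over all chains in $\Z^n$,
\[
e^{-\Lambda}\operatorname{ch}V(\Lambda)=\frac{x^\lambda}{\prod_{i,j}(qx_i/x_j)_\infty}\sum_{s^{(1)}\ge\dots\ge s^{(r)}}\Omega(s)W_\lambda(s)\prod_{t=1}^rG\bigl(s^{(t)}\bigr).
\]
\end{Theorem}

The case $n=1$ is the semi-infinite formula of Feigin and Stoyanovsky \cite{FS}. Semi-infinite bases of these modules for all $n$ were constructed by Trup\v cevi\'c \cite{Tr}.

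In \cite[Theorem 1.16]{DJK}, the rank one key lemma is iterated to pass from $a$ to $aq^{-d}$. The next result extends this iteration to rank $n$ and shows that it exhausts the lattices of its kind.

\begin{Theorem}[bilateral $d$-extensions]\label{thm:d}
Let $d\in\Z$. For a sequence $(\phi_N)_{N\in\Z^n}$, the following are equivalent.
\begin{enumerate}
\item[(i)] There are a finite set $D\subset\Z^n$ and coefficients $\gamma_\delta(J)$ such that, for every bilateral $C_n$ Bailey pair relative to $x$, the sequences $\sum_{\delta\in D}\gamma_\delta(J-\delta)\alpha_{J-\delta}$ and $\phi_N\beta_N$ form one relative to $xq^{-d/2}$.
\item[(ii)] $\phi_N=\Phi(xq^N)$ for a symmetric polynomial $\Phi$ of degree at most $d$ in each variable.
\end{enumerate}
\end{Theorem}

For $d<0$ this forces $\phi=0$. So the sums of unbounded length in Lovejoy's lattice from $a$ to $aq$ \cite{Lo} cannot be avoided.

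Section \ref{sec:lattice} contains the proofs of Theorems \ref{thm:main} and \ref{thm:weights}, Section \ref{sec:m} those of the two applications, and Section \ref{sec:d} that of Theorem \ref{thm:d}. Type $A_n$ is treated in Section \ref{sec:A}, and some questions are collected at the end.

\section{The $C_n$ lattice}\label{sec:lattice}

In this section $J$ is fixed, $z=xq^J$, $y=xq^N$, and $\br{F}_N$ is given by \eqref{bracket}.

\subsection{An exchange relation}

\begin{Lemma}\label{lem:exchange}
Let $v_0,\dots,v_r$ be distinct, and put
\[
P(v)=\prod_i(1-vy_i)\prod_{k=2}^r(1-vb_k),\quad
\omega(\xi)=\frac{\prod_{u=0}^r(1-v_u\xi)}{\prod_{k=2}^r(\xi-b_k)},\quad
F_u(\zeta)=\prod_j\frac{\omega(\zeta_j)}{1-v_u\zeta_j}.
\]
Then
\[
\br{F_0}_N=\sum_{u=1}^rC_u\br{F_u}_N,\qquad\text{where}\quad C_u=\frac{P(v_u)}{P(v_0)}\prod_{\substack{1\le k\le r\\k\ne u}}\frac{v_k-v_0}{v_k-v_u}.
\]
\end{Lemma}

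\begin{proof}
Let $d_u=P(v_u)/\prod_{0\le k\le r,\,k\ne u}(v_k-v_u)$. Then $C_u=-d_u/d_0$, so we must show that $\sum_{u=0}^rd_u\br{F_u}_N=0$. The rational function
\[
\frac{P(v)}{\prod_{u=0}^r(v_u-v)\prod_j(1-v\zeta_j)}
\]
is $O(v^{-2})$ at infinity, so its residues add up to zero. After multiplication by $\prod_j\omega(\zeta_j)$, this reads
\[
\sum_{u=0}^rd_uF_u(\zeta)=(-1)^r\sum_{k=1}^n\ \prod_i(\zeta_k-y_i)\prod_{j\ne k}\frac{\omega(\zeta_j)}{\zeta_k-\zeta_j}.
\]
Insert the $k$-th term on the right into \eqref{bracket}. The factors that depend on $\zeta_k$ are
\[
\frac{\prod_i(\zeta_k-y_i)(1-y_i\zeta_k)}{(1-\zeta_k^2)\prod_{j\ne k}(\zeta_k-\zeta_j)(1-\zeta_j\zeta_k)}.
\]
Under $\zeta_k\mapsto1/\zeta_k$, the numerator is multiplied by $\zeta_k^{-2n}$ and the denominator by $-\zeta_k^{-2n}$. Hence the two values of $\varepsilon_k$ cancel.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

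Put $m_t(\zeta)=\prod_j(\zeta_j-b_t)/(1-c_t\zeta_j)$ and $h_t=g_t(J)m_t(z)$. With $\delta$ and $\zeta$ as in the proof of Lemma \ref{lem:key},
\[
g_t(J+\delta)=g_t(J)\prod_{j:\,\delta_j=1}\frac{(z_j-b_t)(z_j-c_t)}{(1-b_tz_j)(1-c_tz_j)}=\frac{h_t}{m_t(\zeta)}.
\]
Therefore Theorem \ref{thm:ML} gives, for any function $F$,
\begin{equation}\label{step}
\sum_{M\le N}B_t(N,M)\br{F}_M=h_t\br{F/m_t}_N.
\end{equation}
For the same reason, Theorem \ref{thm:main} for the indicator of $J$ is the identity
\begin{equation}\label{kernel}
\sum_{N=s^{(0)}\ge\dots\ge s^{(r)}\ge J}W\,K_x\bigl(s^{(r)},J\bigr)\prod_{t=1}^rB_t\bigl(s^{(t-1)},s^{(t)}\bigr)
=h_1\cdots h_r\Bigl\langle\frac f{m_1\cdots m_r}\Bigr\rangle_N.
\end{equation}

We prove \eqref{kernel} by induction on $r$. If $r=1$, then $W=f(y^{(1)})$, and we apply Lemma \ref{lem:key} followed by \eqref{step}.

Let $r\ge2$. Delete $s^{(1)}$, $b_1$, $c_1$ and $v_u$ from the data, and let $W^{(u)}$ and $f^{(u)}$ be the functions that the theorem attaches to what remains. We use Lemma \ref{lem:exchange} with $v_0=c_2$ and $N=s^{(1)}$, so that $P=P_1$. In the determinant defining $W$, all entries of column $k$ below the first row contain the factor $v_k-c_2$. Expanding along the first row thus gives
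\[
W=\sum_{u=1}^rC_uW^{(u)}.
\]
Moreover $f^{(u)}/(m_2\cdots m_r)=F_u$ and $f/(m_2\cdots m_r)=F_0$. By induction and Lemma \ref{lem:exchange}, the sum over $s^{(2)},\dots,s^{(r)}$ in \eqref{kernel} equals
\[
B_1\bigl(N,s^{(1)}\bigr)h_2\cdots h_r\sum_{u=1}^rC_u\br{F_u}_{s^{(1)}}=B_1\bigl(N,s^{(1)}\bigr)h_2\cdots h_r\br{F_0}_{s^{(1)}}.
\]
The sum over $s^{(1)}$ is now evaluated by \eqref{step}. \qed

\subsection{Proof of Theorem \ref{thm:weights}}

Call $x$ \emph{admissible} if $x_i/x_j\notin q^{\Z}$ for $i\ne j$ and $(qx_ix_j)_\infty\ne0$ for all $i,j$. We first record some bounds for admissible $x$. If $w\notin q^\Z$ is nonzero, then $\prod_{l\in\Z}\min(1,|1-wq^l|)>0$. Hence
\begin{equation}\label{bdd}
1/(wq^l)_k\ \text{ and }\ 1/(q)_k\ \text{ are bounded for } l\in\Z,\ k\ge0.
\end{equation}
In particular $(w)_k$ is bounded for $k\in\Z$, and so is every factor of $\mu$. Since
\[
\mu(N)E(N,M)=\frac{\mu(M)}{\prod_{i,j}(q^{1+N_i-N_j}x_i/x_j)_{N_j-M_j}},
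\]
there are constants $C,C'$ such that, on all chains,
\begin{equation}\label{Omega}
|\Omega(s)|\le C\,\bigl|\mu\bigl(s^{(r)}\bigr)\bigr|\le C'.
\end{equation}

Now let all $b_t,c_t$ tend to $0$ in \eqref{kernel}. Then $h_t\to XG(J)$ and
\[
B_t(N,M)\to\frac{XG(M)E(N,M)}{\prod_ix_iq^{M_i}}.
\]
After replacing each $v_u$ by $-v_u$, the quotient $W/\prod_{t,i}y_i^{(t)}$ becomes
\[
\frac1{\prod_{t<u}(v_u-v_t)}\det_{t,u}\Bigl(v_u^{t-1}\prod_i\bigl(v_u+1/y^{(t)}_i\bigr)\Bigr).
\]
The function $f/(m_1\cdots m_r)$ becomes the same expression with every $y^{(t)}$ replaced by $\zeta$.

Clear the Vandermonde denominator and extract the coefficient of $\prod_uv_u^{n+u-1-\lambda'_u}$. The first determinant yields $W_\lambda(s)$. The second yields $\gl_\lambda(1/\zeta)$, by the dual Jacobi--Trudi identity \cite[I.(3.5)]{Mac}. For $N=L\one$ with $L\ge1$, we obtain
\begin{equation}\label{finite}
\sum_{L\one\ge s^{(1)}\ge\dots\ge s^{(r)}\ge J}\frac{\Omega(s)W_\lambda(s)K_x(s^{(r)},J)\prod_tG(s^{(t)})}{\prod_{i,j}(qx_i/x_j)_{L-s^{(1)}_j}}
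=\frac{G(J)^rK_x(L\one,J)\,R_\lambda(y,z)}{\prod_{i<j}(1-y_iy_j)}.
\end{equation}
Here $R_\lambda(y,z)$ is \eqref{detform} with $\varphi(\xi)=\prod_i(1-y_i\xi)$. It is a polynomial in $y$ and a Laurent polynomial in $z$, and $R_\lambda(0,z)=\symp_\lambda(z)$.

Let $L\to\infty$. The kernel $K_x(M,J)$ is bounded on $M\ge J$, the weight $W_\lambda$ grows at most exponentially, and $G$ is Gaussian. By \eqref{bdd} and \eqref{Omega}, dominated convergence applies. Since
\[
K_x(L\one,J)\to\frac1{\KK(x,x)}=\frac1{\prod_{i,j}(qx_i/x_j)_\infty\prod_{i\le j}(qx_ix_j)_\infty},
\]
we get Theorem \ref{thm:weights} for the indicator of $J$, and hence in general. \qed

\section{$m$-versions and characters}\label{sec:m}

\subsection{Lifting Bailey pairs from rank one}

For $J\le N$ the kernel can be written as
\begin{equation}\label{regular}
K_x(N,J)=\frac1{\prod_{i\le j}(qx_ix_j)_{N_i+N_j}}\prod_{i,j}\frac{(q^{1+N_i+J_j}x_ix_j)_{N_j-J_j}}{(qx_i/x_j)_{N_i-J_j}}.
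\end{equation}
This defines it for all admissible $x$, and \eqref{finite} holds for all such $x$ by continuity.

Let $\Delta(u)=\prod_{i<j}(u_i-u_j)$. We use Milne's fundamental theorem \cite{Mi85},
\begin{equation}\label{milne}
\sum_{k\ge0,\ |k|=d}\frac{\Delta(uq^k)}{\Delta(u)}\prod_{i,j}\frac{(a_ju_i/u_j)_{k_i}}{(qu_i/u_j)_{k_i}}=\frac{(a_1\cdots a_n)_d}{(q)_d},
\end{equation}
and the standard product identity (see \cite{Mi97})
\begin{equation}\label{milne2}
\frac{\Delta(uq^k)}{\Delta(u)}\prod_{i,j}\frac{(q^{-k_j}u_i/u_j)_{k_i}}{(qu_i/u_j)_{k_i}}=(-1)^{|k|}q^{-\binom{|k|+1}2}.
\end{equation}
The next lemma restates \eqref{milne} in terms of the kernel.

\begin{Lemma}\label{lem:lift}
Let $x$ be admissible and $a=X^2$. For every integer $l\le|N|$,
\[
\sum_{J\le N,\ |J|=l}K_x(N,J)\mu(J)=\frac{(aq^{1+|N|+l})_{|N|-l}}{(q)_{|N|-l}\prod_{i\le j}(qx_ix_j)_{N_i+N_j}}.
\]
\end{Lemma}

\begin{proof}
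Put $y=xq^N$, $u_i=1/y_i$, $Y=y_1\cdots y_n$, $k=N-J$ and $d=|N|-l$. By \eqref{regular}, the summand multiplied by $\prod_{i\le j}(qx_ix_j)_{N_i+N_j}$ is
\begin{align*}
\prod_{i,j}\frac{(q^{1-k_i}y_iy_j)_{k_i}}{(q^{1-k_i+k_j}y_i/y_j)_{k_i}}
&=Y^{2d}q^{-d^2}\prod_{i,j}\frac{(u_iu_j)_{k_i}}{(q^{-k_j}u_i/u_j)_{k_i}}\\
&=(-Y^2)^dq^{-\binom d2}\frac{\Delta(uq^k)}{\Delta(u)}\prod_{i,j}\frac{(u_iu_j)_{k_i}}{(qu_i/u_j)_{k_i}},
\end{align*}
where we reversed the products and then used \eqref{milne2}. By \eqref{milne} with $a_j=u_j^2$, the sum over $k$ is $(-Y^2)^dq^{-\binom d2}(Y^{-2})_d/(q)_d=(q^{1-d}Y^2)_d/(q)_d$.
\end{proof}

Consequently a pair $(\hat\alpha,\hat\beta)$ satisfying \eqref{pair1} with $a=X^2$ lifts to the $C_n$ pair
\begin{equation}\label{lift}
\alpha_J=\mu(J)\,\hat\alpha_{|J|},\qquad\beta_N=\frac{(aq)_{2|N|}\,\hat\beta_{|N|}}{\prod_{i\le j}(qx_ix_j)_{N_i+N_j}}.
\end{equation}

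\subsection{Proof of Theorem \ref{thm:mag}}

Here $x_i/x_j=p^{i-j}$ and $qx_ix_j=p^{m+i+j-1}$, so $x$ is admissible, and $X^2=q^m$. For each $j$ there is a unique $\bar\jmath\in\{1,\dots,n\}$ with $n\mid m+j+\bar\jmath-1$. The map $j\mapsto\bar\jmath$ is an involution, and $x_jx_{\bar\jmath}=q^{m_j}$ with integers $m_j\ge0$ whose sum is $m$. By \eqref{regular},
\begin{equation}\label{support}
K_x(N,J)=0\quad\text{unless}\quad-m_j-N_{\bar\jmath}\le J_j\le N_j\ \text{ for all }j.
\end{equation}
Thus the sum defining $\beta_N$ is finite, and it vanishes if $2|N|<-m$.

\emph{The pair.} We lift the shifted Bailey pair of \cite{Jo} (see \cite[Section 2.2]{DJK}), which is relative to $a=q^m$:
\[
\hat\alpha_k=(-1)^kq^{\binom k2},\qquad\hat\beta_k=(-1)^kq^{\binom k2}\frac{(q)_m(q)_{m+k}}{(q)_{m+2k}(q)_{-k}}\quad(2k\ge-m).
\]
By \eqref{lift}, $\alpha_J=(-1)^{|J|}q^{\binom{|J|}2}\mu(J)$ is paired with
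\[
\beta_N=\frac{(-1)^kq^{\binom k2}(q)_{m+k}}{(q)_{-k}\prod_{i\le j}(qx_ix_j)_{N_i+N_j}}\quad\text{if }k=|N|\in[-m/2,0],\qquad\beta_N=0\ \text{ otherwise}.
\]

\emph{The limit.} Multiply \eqref{finite} by $\alpha_J$ and sum over $J$. All sums are finite by \eqref{support}. We claim that we may let $L\to\infty$ termwise.

On the right, $\alpha_J$ is bounded. So is $K_x(L\one,J)$, because on the range \eqref{support} all its indices are at least $-m$. The factor $G(J)^r$ then gives a summable majorant.

On the left, by \eqref{Omega}, it suffices that $\mu(N)\beta_N$ be bounded. If $\beta_N\ne0$, then $m_j+N_j+N_{\bar\jmath}\ge0$ for all $j$. For $i\le j$, the quotient
\[
\frac{(qx_i/x_{\bar\jmath})_{N_i-N_{\bar\jmath}}}{(qx_ix_j)_{N_i+N_j}}
=\frac{(qx_i/x_{\bar\jmath})_{m_j}}{(q^{1+N_i-N_{\bar\jmath}}x_i/x_{\bar\jmath})_{m_j+N_j+N_{\bar\jmath}}}
\]
is then bounded by \eqref{bdd}. The numerators on the left are distinct factors of $\mu(N)$, and the other factors of $\mu(N)$ are bounded. This proves the claim. The identity of Theorem \ref{thm:weights} therefore holds for this pair, and its left-hand side is that of Theorem \ref{thm:mag}.

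\emph{The products.} Apply $(qw)_k(q/w)_{-k}=(-w)^kq^{\binom k2}(1-wq^k)/(1-w)$ to each pair $i<j$ in $\mu(J)$. This gives
\[
\alpha_J=\frac{\Delta(xq^J)}{\Delta(x)}\prod_i\bigl((-x_i)^n/X\bigr)^{J_i}q^{n\binom{J_i}2}.
\]
Fix $\nu$ and put $l_j=\nu_j+n-j$, so that $\Delta(z)\gl_\nu(z)=\det(z_i^{l_j})$. Put also $u_j=p^{l_j}$ and $\tau=x_1^{2r+n}q^r/X=p^{(m+1)r-\binom n2}$. Since $x_i=x_1p^{i-1}$, multilinearity gives
\[
\sum_JG(J)^r\gl_\nu(xq^J)\alpha_J=\frac{x_1^{|l|}}{\Delta(x)}\det_{i,j}\Bigl(\sum_{k\in\Z}(-1)^{nk}Q^{n\binom k2+(i-1)k}\tau^ku_j^{nk+i-1}\Bigr).
\]
By the type $A$ Macdonald identity, in the form of \cite[Proposition 6.1]{RS}, this determinant equals
\[
(Q;Q)_\infty^n\,\theta(\tau u_1\cdots u_n)\prod_{i<j}u_j\theta(u_i/u_j).
\]
Finally, $\tau u_1\cdots u_n=p^{(m+1)r+|\nu|}$ and
\[
\frac{x_1^{|l|}\prod_{i<j}u_j}{\Delta(x)}=\frac{x^\nu}{\prod_{i<j}(1-p^{j-i})}.
\]
Multiplying by $\kappa_{\lambda\nu}$ and summing over $\nu$ completes the proof. \qed

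\subsection{Proof of Theorem \ref{thm:char}}

Let $k^-=\max(-k,0)$, and let $\|\cdot\|$ be the Euclidean norm. We write $\lesssim$ for an inequality up to a factor that grows at most exponentially in the summation indices. For nonzero $w\notin q^\Z$ we have
\begin{equation}\label{growth}
|(w)_k|^{\pm1}\lesssim|q|^{\pm(k^-)^2/2}.
\end{equation}

Take $\alpha^x_J=A(xq^J)G_x(J)^{n+1}$, where the dependence on $x$ is now displayed. For fixed $N$ we have $|K_x(N+L\one,J)|\lesssim|q|^{-n\|J\|^2/2}$, uniformly in $L\ge0$. So the partner $\beta^x$ of $\alpha^x$ exists, Lemma \ref{lem:key} applies to this pair, and
\begin{equation}\label{betainf}
\lim_{L\to\infty}\beta^x_{N+L\one}=\frac1{\KK(x,x)}\sum_J\alpha^x_J.
\end{equation}
This limit is nonzero for generic $x$, because $\sum_J\alpha_J^x$ is the denominator in \eqref{WK}.

We show that $\beta^x_N$ is constant. This is a limiting case of Gustafson's $C_n$ summation \cite{Gu}, but it also follows from the key lemma. In $(\LL_1\alpha^x)_J$, put $w=x'q^J$ and $\varepsilon_j=1-2\delta_j$. Then
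\[
\zeta_j=q^{1/2}w_j^{\varepsilon_j},\qquad G_x(J-\delta)=G_{x'}(J)\prod_jw_j^{\varepsilon_j}/x'_j.
\]
By \eqref{weyl}, up to a factor independent of $J$, the sum $(\LL_1\alpha^x)_J$ equals
\[
G_{x'}(J)^{n+1}\sum_\varepsilon\varepsilon_1\cdots\varepsilon_n\det\bigl(w_j^{\varepsilon_j(n+1-\rho_i)}\bigr)=\pm\alpha^{x'}_J.
\]
Lemma \ref{lem:key} with $v=0$ now shows that $\beta^x$ is a multiple of $\beta^{x'}$, and hence of $\beta^{x/q}$. By \eqref{KK} and a shift of $J$, the sequence $\beta^{x/q}_N$ is a constant multiple of $\beta^x_{N-\one}$. Thus $\beta^x_N=c\,\beta^x_{N-\one}$ with $c$ independent of $N$. By \eqref{betainf} we have $c=1$, and $\beta_N^x$ equals the limit.

With this pair, Theorem \ref{thm:weights} and \eqref{WK} give the result, once we know that the series over $s$ and $J$ converges absolutely. Put $N=s^{(r)}$ and $\eta_i=N_i^-$. By \eqref{growth}, $|\mu(N)K_x(N,J)|\lesssim|q|^{T/2}$, where
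\[
T=\sum_{i<j}\Bigl[(N_i-N_j)^2+\bigl((N_i+N_j)^-\bigr)^2\Bigr]-\sum_{i,j}\Bigl[\bigl((N_i-J_j)^-\bigr)^2+\bigl((N_i+J_j)^-\bigr)^2\Bigr].
\]
The first bracket is at least $2\eta_i^2+2\eta_j^2$, as one checks for each sign of $N_i+N_j$. The second is at most $(\eta_i+J_j)^2+(\eta_i-J_j)^2$. Hence $T/2\ge-\|\eta\|^2-n\|J\|^2$. As $J\le N$, we also have $\|\eta\|^2\le\frac12(\|N\|^2+\|J\|^2)$. By \eqref{Omega}, the absolute value of the general term is therefore
\[
\lesssim|q|^{(\|J\|^2+\sum_t\|s^{(t)}\|^2)/2},
\]
which is summable. \qed

\section{Bilateral $d$-extensions}\label{sec:d}

\begin{proof}[Proof of Theorem \ref{thm:d}]
Assume (ii), with $d\ge0$. By the dual Cauchy identity \cite[I.4]{Mac}, $\Phi(y)$ is a linear combination of products $\prod_{k=1}^d\prod_i(1-v_ky_i)$. For each product, $d$ applications of Lemma \ref{lem:key} give (i) with $D=\{0,\dots,d\}^n$.

Assume (i). For the indicator of $J$, it says that
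\begin{equation}\label{band}
\phi_NK_x(N,J)=\sum_{\delta\in D}\gamma_\delta(J)K_{xq^{-d/2}}(N,J+\delta).
\end{equation}
Only $\delta\ge0$ can occur. Otherwise take a minimal $\delta\not\ge0$ with $\gamma_\delta(J)\ne0$, and put $N=J+\delta$. The left-hand side then vanishes and the right-hand side does not.

By \eqref{KK}, for $N\ge J$ we can rewrite \eqref{band} as $\phi_N=\Phi_J(xq^N)$, where $z=xq^J$, $C$ is a constant, and
\begin{equation}\label{PhiJ}
\Phi_J(y)\prod_{i<j}(q^{1-d}y_iy_j)_d=C\sum_\delta\gamma_\delta(J)\prod_{i,j}(q^{1-\delta_j}y_i/z_j)_{\delta_j}(q^{1-d+\delta_j}y_iz_j)_{d-\delta_j}.
\end{equation}
The function $\Phi_J$ is rational and symmetric. Its degree at infinity in each variable is at most $nd-(n-1)d=d$. Any two of the $\Phi_J$ agree on a Zariski dense set, so $\Phi_J=\Phi$ does not depend on $J$. It remains to show that $\Phi$ has no poles.

The right-hand side of \eqref{PhiJ} can have poles only along $y_i=q^{-l}/z_j$ with $1\le l\le\delta_j-d$. As $D$ is finite, the lists of these hyperplanes for $J$ and for $J+L\one$ have no common member when $L$ is large. So \eqref{PhiJ} is a polynomial $\Psi(y)$ independent of $J$. This finishes the proof if $d\le0$ or $n=1$.

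Otherwise let $0\le k<d$, and put $y_1=z_1$ and $y_2=q^k/z_1$. A term with $\delta_1\ge1$ contains $(q^{1-\delta_1})_{\delta_1}=0$, and a term with $\delta_1=0$ contains $(q^{1-d+k})_d=0$. For generic $y_3,\dots,y_n$ no factor is singular there. Since $z_1$ takes infinitely many values, $\Psi$ vanishes on $y_1y_2=q^k$. By symmetry it is divisible by $\prod_{i<j}(q^{1-d}y_iy_j)_d$.
\end{proof}

\section{The $A_n$ lattice}\label{sec:A}

\subsection{Results}

A \emph{bilateral $A_n$ Bailey pair relative to $a$} is defined by $\beta_N=\sum_{J\le N}K^A_a(N,J)\alpha_J$, where
\[
K^A_a(N,J)=\frac1{\prod_{i,j}(qx_i/x_j)_{N_i-J_j}\prod_i(aqx_i)_{N_i+|J|}}.
\]
The $A_n$ Bailey lemma \cite{ML92,Mi97} states that
\begin{equation}\label{MLA}
\sum_{J\le M\le N}B^A_a(N,M)K^A_a(M,J)=B^A_a(J,J)K^A_a(N,J),
\end{equation}
where
\[
B^A_a(N,M)=(aq/bc)_{|N|-|M|}(aq/bc)^{|M|}\frac{(b)_{|M|}}{(aq/c)_{|N|}}E(N,M)\prod_i\frac{(cx_i)_{M_i}}{(aqx_i/b)_{N_i}}.
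\]
It holds for all $J\in\Z^n$: take the case $J=0$ and replace $(a,b,x)$ by $(aq^{|J|},bq^{|J|},xq^J)$.

To a point $J$ we attach $z_0=q^{-|J|}/a$ and $z_j=x_jq^{J_j}$. For $S\subset\{0,\dots,n\}$, let $\one_S\in\Z^n$ be the indicator vector of $S\setminus\{0\}$.

\begin{Theorem}[bilateral $A_n$ Bailey lattice]\label{thm:A1}
For $0\le j\le n$, let
\[
\ell_j(J)=\prod_{\substack{0\le k\le n\\ k\ne j}}\frac{1-vz_k}{1-z_k/z_j}.
\]
If $(\alpha,\beta)$ is a bilateral $A_n$ Bailey pair relative to $a$, then the following is one relative to $a/q$:
\begin{align*}
\alpha'_J&=B^A_{a/q}(J,J)\prod_i(1-ax_i)\sum_{j=0}^n\ell_j(J-\one_{\{j\}})\,\alpha_{J-\one_{\{j\}}},\\
\beta'_N&=\sum_{M\le N}B^A_{a/q}(N,M)\,\beta_M\prod_i(1-vx_iq^{M_i}).
\end{align*}
\end{Theorem}

As in type $C_n$, a determinant is needed to reach all weights. Let $\lambda$ have at most $n+1$ parts, with $\lambda_1\le r$, and let $d$ be the side of its Durfee square. For $1\le k\le d$, put $t_k=\lambda_k-k+1$ and $h_k=\lambda'_k-k$. Let $d_t=\#\{k:t_k\ge t\}$ and
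\[
G^A_a(M)=(aq)^{|M|}q^{\binom{|M|}2}\prod_ix_i^{M_i}q^{\binom{M_i}2}.
\]

\begin{Theorem}[all dominant weights in type $A_n$]\label{thm:A2}
Every bilateral $A_n$ Bailey pair relative to $a$ satisfies
\begin{multline*}
\sum_{s^{(1)}\ge\dots\ge s^{(r)}}\Omega(s)\det_{1\le k,l\le d}\bigl(e_{h_l}(y^{(t_k)})\bigr)\,\beta_{s^{(r)}}\prod_{t=1}^r a^{-d_t}q^{\binom{d_t}2}G^A_{aq^{-d_t}}\bigl(s^{(t)}\bigr)\\
=\frac1{\prod_i(aqx_i)_\infty}\sum_{J\in\Z^n}G^A_a(J)^r\gl_\lambda(z_0,\dots,z_n)\,\alpha_J.
\end{multline*}
\end{Theorem}

For $n=1$, $x_1=1$ and $\lambda=(i)$, this is again \eqref{rank1}.

\subsection{Proofs}

Let $\alpha$ be the indicator of $J$, and put $y=xq^N$ and $P(v)=\prod_i(1-vy_i)$. For $|S|=k$, the definitions give
\begin{align}
K^A_{aq^{-k}}(N,J+\one_S)&=\frac{K^A_a(N,J)}{\prod_i(aq^{1-k}x_i)_k}\prod_{j\in S}P(1/z_j),\label{KA}\\
G^A_{aq^{-k}}(J+\one_S)&=a^kq^{-\binom k2}G^A_a(J)\prod_{j\in S}z_j.\label{GA}
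\end{align}

\begin{proof}[Proof of Theorem \ref{thm:A1}]
Lagrange interpolation gives $P(v)=\sum_{j=0}^n\ell_j(J)P(1/z_j)$. By \eqref{KA} with $k=1$,
\[
P(v)K^A_a(N,J)=\prod_i(1-ax_i)\sum_{j=0}^n\ell_j(J)K^A_{a/q}(N,J+\one_{\{j\}}).
\]
Now apply \eqref{MLA} with $a/q$ in place of $a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A2}]
Let $H=\{a_1>\dots>a_k\}\subset\{0,\dots,n\}$ and $u_1,\dots,u_k\in\Z$. Form the square matrix with columns indexed by $0\le j\le n$ whose rows are first $\bigl(z_j^{u_l}P(1/z_j)\bigr)_j$ for $1\le l\le k$, and then $(z_j^{-h})_j$ for $h\in\{0,\dots,n\}\setminus H$ in increasing order. Let $[u_1,\dots,u_k\,|\,H]_N$ be its determinant multiplied by $K^A_a(N,J)/\det_{0\le h,j\le n}(z_j^{-h})$. For $k=0$ this is $K^A_a(N,J)$.

These brackets satisfy two rules. First, $P(1/z_j)=\sum_h(-1)^he_h(y)z_j^{-h}$, and exactly $a_l-(k-l)$ elements of $\{0,\dots,n\}\setminus H$ are smaller than $a_l$. Hence
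\begin{equation}\label{rule1}
[u_1,\dots,u_{k-1},0\,|\,H]_N=\sum_{l=1}^k(-1)^{k-l}e_{a_l}(y)\,[u_1,\dots,u_{k-1}\,|\,H\setminus\{a_l\}]_N.
\end{equation}
Second, Laplace expansion along the first $k$ rows writes a bracket as a combination of the kernels \eqref{KA}. Apply \eqref{MLA} relative to $aq^{-k}$ with $b,c\to\infty$, and use \eqref{GA}. This gives
\begin{equation}\label{rule2}
\sum_{M\le N}a^{-k}q^{\binom k2}G^A_{aq^{-k}}(M)E(N,M)[u_1,\dots,u_k\,|\,H]_M=G^A_a(J)\,[u_1+1,\dots,u_k+1\,|\,H]_N.
\end{equation}

We claim that for $0\le t\le r$, $k=d_t$ and every $H=\{a_1>\dots>a_k\}$,
\begin{multline*}
\sum\det_{1\le i,l\le k}\bigl(e_{a_l}(y^{(t_i)})\bigr)K^A_a\bigl(s^{(r)},J\bigr)\prod_{u=t+1}^ra^{-d_u}q^{\binom{d_u}2}G^A_{aq^{-d_u}}\bigl(s^{(u)}\bigr)E\bigl(s^{(u-1)},s^{(u)}\bigr)\\
=G^A_a(J)^{r-t}\,[t_1-t,\dots,t_k-t\,|\,H]_{s^{(t)}},
\end{multline*}
where $s^{(t)}$ is fixed and the sum is over $s^{(t)}\ge s^{(t+1)}\ge\dots\ge s^{(r)}$. This follows by descending induction on $t$, starting from the bracket with $k=0$ at $s^{(r)}$. If $t<r$, rule \eqref{rule2} performs the sum over $s^{(t+1)}$. If $t=t_k$, the determinant has a new last row, and the expansion along that row is matched by \eqref{rule1}.

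Take $t=0$, $H=\{h_1,\dots,h_d\}$ and $s^{(0)}=L\one$. Let $L\to\infty$, which is justified as in the proof of Theorem \ref{thm:weights}. Then $P\to1$. The exponents $t_1,\dots,t_d$ and $-h$ $(h\notin H)$ are exactly the numbers $\lambda_k-k+1$ for $1\le k\le n+1$, in this order \cite[I.(1.7)]{Mac}. So the bracket tends to
\[
\frac{\gl_\lambda(z_0,\dots,z_n)}{\prod_{i,j}(qx_i/x_j)_\infty\prod_i(aqx_i)_\infty}.
\]
Since $E(L\one,s^{(1)})\to\mu(s^{(1)})/\prod_{i,j}(qx_i/x_j)_\infty$, the theorem follows.
\end{proof}

\section{Conclusion and open problems}

The bilateral Bailey lattice extends to both Milne--Lilly settings, and in each of them it reaches every dominant weight. The following questions are not settled here.
\begin{itemize}
\item For $n\ge2$, the sums in Theorems \ref{thm:mag} and \ref{thm:char} are not manifestly positive. Can they be rewritten positively in terms of modified Hall--Littlewood polynomials, as was done in \cite{BW} for the weight $r\Lambda_0$?
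\item The exchange relation of Lemma \ref{lem:exchange} uses only partial fractions. Is there a theta function version, giving lattices for the elliptic well-poised lemmas of Bhatnagar and Schlosser \cite{BS}?
\item For $n=m=1$, the right-hand side of Theorem \ref{thm:mag} collapses to a single product. For which $(n,m,\lambda)$ does this happen in general?
\end{itemize}

\begin{thebibliography}{99}
\small
\bibitem{AAB} A.K. Agarwal, G.E. Andrews, D.M. Bressoud, The Bailey lattice, \emph{J. Indian Math. Soc.} 51 (1987), 57--73.
\bibitem{An} G.E. Andrews, Multiple series Rogers--Ramanujan type identities, \emph{Pacific J. Math.} 114 (1984), 267--283.
\bibitem{BW} N. Bartlett, S.O. Warnaar, Hall--Littlewood polynomials and characters of affine Lie algebras, \emph{Adv. Math.} 285 (2015), 1066--1105.
\bibitem{BMS} A. Berkovich, B.M. McCoy, A. Schilling, $N=2$ supersymmetry and Bailey pairs, \emph{Physica A} 228 (1996), 33--62.
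\bibitem{BS} G. Bhatnagar, M.J. Schlosser, Elliptic well-poised Bailey transforms and lemmas on root systems, \emph{SIGMA} 14 (2018), 025.
\bibitem{Co1} H. Coskun, An elliptic $BC_n$ Bailey lemma, multiple Rogers--Ramanujan identities and Euler's pentagonal number theorems, \emph{Trans. Amer. Math. Soc.} 360 (2008), 5397--5433.
\bibitem{Co2} H. Coskun, A multilateral Bailey lemma and multiple Andrews--Gordon identities, arXiv:1002.0183.
\bibitem{DJJ} J. Dousse, J. Jang, F. Jouhet, Andrews--Gordon and Stanton type identities: bijective and Bailey lemma approaches, arXiv:2507.13239.
\bibitem{DJK} J. Dousse, F. Jouhet, I. Konan, Bilateral Bailey lattices and Andrews--Gordon type identities, \emph{SIGMA} 21 (2025), 032.
\bibitem{FS} B.L. Feigin, A.V. Stoyanovsky, Quasi-particles models for the representations of Lie algebras and geometry of flag manifold, arXiv:hep-th/9308079.
\bibitem{Gu} R.A. Gustafson, The Macdonald identities for affine root systems of classical type and hypergeometric series very-well-poised on semisimple Lie algebras, in \emph{Ramanujan International Symposium on Analysis (Pune, 1987)}, Macmillan of India, 1989.
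\bibitem{JSX} K.Q. Ji, E.Y.Y. Shen, C.X.Y. Xu, Multilateral Bressoud's identity, arXiv:2612.34324.
\bibitem{Jo} F. Jouhet, Shifted versions of the Bailey and well-poised Bailey lemmas, \emph{Ramanujan J.} 23 (2010), 315--333.
\bibitem{LS} X. Liu, L.H. Sun, Asymmetric bilateral Bailey pairs and Rogers--Ramanujan type identities, arXiv:2605.06217.
\bibitem{Lo} J. Lovejoy, A Bailey lattice, \emph{Proc. Amer. Math. Soc.} 132 (2004), 1507--1516.
\bibitem{Mac} I.G. Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford University Press, 1995.
\bibitem{McL} J. McLaughlin, \emph{Topics and Methods in $q$-Series}, World Scientific, 2018.
\bibitem{Mi85} S.C. Milne, An elementary proof of the Macdonald identities for $A_l^{(1)}$, \emph{Adv. Math.} 57 (1985), 34--70.
\bibitem{Mi97} S.C. Milne, Balanced ${}_3\phi_2$ summation theorems for $U(n)$ basic hypergeometric series, \emph{Adv. Math.} 131 (1997), 93--187.
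\bibitem{ML92} S.C. Milne, G.M. Lilly, The $A_\ell$ and $C_\ell$ Bailey transform and lemma, \emph{Bull. Amer. Math. Soc.} 26 (1992), 258--263.
\bibitem{ML95} S.C. Milne, G.M. Lilly, Consequences of the $A_\ell$ and $C_\ell$ Bailey transform and Bailey lemma, \emph{Discrete Math.} 139 (1995), 319--346.
\bibitem{Ra} E.M. Rains, Transformations of elliptic hypergeometric integrals, \emph{Ann. of Math.} 171 (2010), 169--243.
\bibitem{RS} H. Rosengren, M. Schlosser, Elliptic determinant evaluations and the Macdonald identities for affine root systems, \emph{Compos. Math.} 142 (2006), 937--961.
\bibitem{Tr} G. Trup\v cevi\'c, Bases of standard modules for affine Lie algebras of type $C_\ell^{(1)}$, arXiv:1706.10089.
\bibitem{Wa} S.O. Warnaar, An $A_2$ Bailey tree and $A_2^{(1)}$ Rogers--Ramanujan-type identities, arXiv:2303.09069.
\bibitem{ZW} Z. Zhang, Y. Wu, A $U(n+1)$ Bailey lattice, \emph{J. Math. Anal. Appl.} 426 (2015), 747--764.
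\end{thebibliography}

\end{document}
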